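\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tens}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\proof}{\noindent{\bfseries Proof:}\quad}
\newcommand{\eproof}{\quad$\square$\medskip}

\begin{document}
\title{Vector bundles of arbitrary rank and the Thom isomorphism in noncommutative geometry}
\author{Claude}
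\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Thom construction of Beggs and Brzezi\'nski for real line modules is extended to every rank. The tensor algebra of a Hilbert bimodule is symmetrised by a braiding of Birman--Murakami--Wenzl type, with any positive deformation parameter, and this gives $C^*$-algebras for the sphere bundle and the Thom space. We then prove the Thom isomorphism: the Thom algebra is $KK$-equivalent to the Clifford algebra of the bimodule. The main step is Bott periodicity for quantum Euclidean space, equivariant under the quantum orthogonal group $O_q(N)$.
\end{abstract}

\section{Introduction}
Beggs and Brzezi\'nski \cite{BB} start with a line module over a unital $C^*$-algebra $A$, carrying a metric and a star operation. From its tensor algebra they build $C^*$-algebras representing the total space, the Thom space and the associated circle bundle \cite[Theorem 14.7]{BB}. They ask whether the same can be done for $\mathbb{R}^N$ bundles, and suggest that a braiding might provide the symmetrisation which is then needed. Here we do this for every $N$. We also prove the Thom isomorphism, which is not considered in \cite{BB}.

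In Section~\ref{modules} we define a real vector module $E$ of rank $N$ by a short list of relations between a real structure and a braiding, depending on a parameter $q>0$. Rank one gives the line modules of \cite{BB}, and ordinary real vector bundles are examples with $q=1$. Such a module has a sphere algebra $S(E)$, a Thom algebra $\Th(E)$ and a graded Clifford algebra $\Cl(E)$. Our main result, Theorem~\ref{thom}, is that \emph{for every $N$, $q$ and $E$, the Bott element is a $KK$-equivalence from $\Cl(E)$ to $\Th(E)$}. No orientation is needed, and $A$ is only assumed to be separable and unital. There is a Gysin sequence for $S(E)$, and a spin structure gives $K_j(\Th(E))\cong K_{j+N}(A)$.

Much of the setting is known. Noncommutative principal bundles are described by tensor functors \cite{Nesh}, and Wagner \cite{Wagner} used this to construct frame bundles with group $SO(N)$. For ordinary bundles the Clifford form of the Thom isomorphism is due to Karoubi \cite{Karoubi}, and for $q=1$ our theorem comes from Kasparov's equivariant Bott periodicity \cite{Kas}. Gysin sequences for noncommutative circle bundles are in \cite{AKL}. Those of \cite{AK,HN} concern subproduct systems over $\C$ with $SU(2)$ or free orthogonal symmetry. The quantum spheres themselves have known $K$-theory \cite{HL}, but a statement about bundles needs an equivalence which respects the structure quantum group. For $\mathrm{Spin}_q(3)$ this can be deduced from Voigt's Baum--Connes theorem for the dual of $SU_q(2)$ \cite{Voigt}. We know of no earlier result of this kind in general rank with $q\neq1$.

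The reader may wonder why the classical proof cannot be copied. That proof uses the product of a vector space with itself and a rotation of the two factors. For $q\ne1$ the usual tensor product of two equivariant algebras carries no diagonal action. We work instead with equivariant bimodules over the quantum sphere. In Sections~\ref{sphere}--\ref{hooks} we show that the bimodules we need are the representations of one small $C^*$-algebra, and that they can be deformed continuously until they split. Section~\ref{cycles} uses this to determine all Kasparov cycles carried by them. Sections~\ref{dirac} and~\ref{periodicity} apply the answer to the Dirac and Bott elements, and Section~\ref{examples} gives examples, including one where the theorem fails without symmetrisation.

The deformations play the part of the complementary series of $SO(N-1,1)$. The idea of using complementary series as a homotopy is Kasparov's \cite{KasLor}, and Voigt \cite{Voigt} brought it to quantum groups. For $N=3$ the bimodules are related to the representations of quantum $SL(2,\mathbb{R})$ in \cite{DCDT}. The reflection operator and generating function that we use are adapted from the theory of ordinary and affine Birman--Murakami--Wenzl algebras \cite{BeBl,OR}.

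\section{Prerequisites}\label{prereq}
The algebra $A$ is a separable unital $C^*$-algebra. Hilbert modules are right modules, which is the mirror image of the convention in \cite{BB}. For a compact quantum group $G$ we use the equivariant theory $KK^G$ of \cite{BS,NV}, allowing graded algebras. We write $x\cdot y$ for the Kasparov product with $x$ applied first. The operator in a cycle can be averaged, so we always take it to be invariant. We put $\Sigma Y=C_0(0,1)\tens Y$, and use the ordinary $KK$-equivalence between $C_0(0,1)$ and the Clifford algebra $\C_1$ on one generator. A \emph{symmetry} is a self-adjoint unitary.

Fix $N\ge1$ and $0<q\le1$, and set
\[
Q=q^2,\qquad \eps=q-q^{-1},\qquad \nu=q^{N-2},\qquad [k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}.
\]
Let $G=O_q(N)$. This is $SO_q(N)\times\Z/2$ for odd $N$, and the semidirect product by the diagram automorphism for even $N$. It is coamenable. Its vector representation $V$ has intertwiners $\xi:\C\to V\tens V$ and $R=R^*:V\tens V\to V\tens V$ with
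\begin{equation}\label{BMW}
\begin{gathered}
(\xi^*\tens1)(1\tens\xi)=1,\qquad \xi^*\xi=1+[N-1],\qquad R\xi=q^{1-N}\xi,\\
R_1R_2R_1=R_2R_1R_2,\qquad R_1(1\tens\xi)=R_2^{-1}(\xi\tens1),\qquad R-R^{-1}=\eps(1-\xi\xi^*).
\end{gathered}
\end{equation}
Here $R_j$ acts on factors $j$ and $j+1$. These relations and their adjoints present the Kauffman tangle category \cite{Turaev}. Every irreducible representation of $G$ occurs in a tensor power of $V$, the fusion rules are those of $O(N)$, and all intertwiners between tensor powers are generated by $R,\xi,\xi^*$ \cite{Wenzl,LZ}. Write $H_m\subset V^{\tens m}$ for the traceless symmetric tensors and $\Lambda^k\subset V^{\tens k}$ for the antisymmetric ones. The $R_j$ act on these by $q$ and $-q^{-1}$ respectively, and $\Lambda^N=\det$.

Give $V$ the involution defined by $\langle v^*,w\rangle=\xi^*(v\tens w)$. We use the following two $G$-algebras generated by $V$, which come from \cite{FRT}.

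The \emph{quantum sphere} $S$ is the universal $C^*$-algebra with relations $\Lambda^2=0$ and $\xi=1$. Its invariant state is faithful, with GNS space $\cH=\bigoplus_m H_m$.

The \emph{Clifford algebra} $\Cl$ has $V$ odd, with relations $H_2=0$ and $\xi=1+[N-1]$. It is a graded $C^*$-algebra with GNS space $\Lambda=\bigoplus_{k=0}^N\Lambda^k$. In terms of the spin representation $\mathbb{S}$ it is $\End(\mathbb{S})$ for even $N$, and $\End(\mathbb{S})\tens\C_1$ for odd $N$ \cite{Hayashi,HS1}.

Left multiplication $V\tens\cH\to\cH$ is $x^\uparrow+x^\downarrow$. Here $x^\uparrow$ is a constant $c_m>0$ times the orthogonal projection $V\tens H_m\to H_{m+1}$, and $x^\downarrow=(\xi^*\tens1)(1\tens x^{\uparrow*})$. Right multiplication is given by the mirror images of these formulae. The same holds for $\Lambda$, with constants $g_k>0$ for $k<N$. The relation for $\xi$ determines the constants recursively. For the sphere it reads
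\begin{equation}\label{cm}
c_{m-1}^2+c_m^2\,\frac{\dim_qH_{m+1}}{\dim_qH_m}=1,\qquad c_{-1}=0.
\end{equation}

The functions vanishing at infinity on quantum Euclidean space form the cone
\[
\Th=\{f\in C([0,1],S): f(0)\in\C,\ f(1)=0\}.
\]
Write $r$ for the coordinate on $[0,1]$, $\partial:\Sigma S\to\Th$ for the inclusion, $\ev:\Th\to\C$ for evaluation at $0$, and $j:\C\to S$ for the unit. These maps give the Puppe exact sequences. In particular $\partial\cdot\ev=0$ and $\Sigma j\cdot\partial=0$.

\begin{lemma}\label{rigid}
Consider the categories of finitely generated equivariant Hilbert modules over $S$, and of finite dimensional graded equivariant modules and bimodules over $\Cl$. Their simple objects and multiplicities are independent of $q\in(0,1]$, as is the class of any projection in them which depends continuously on $q$. The groups $KK^G$ between $\C$ and $\Cl$, with their products, are also independent of $q$.
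\end{lemma}
\proof The spaces $\Hom_G(V^{\tens k},V^{\tens l})$ have constant dimension and vary continuously with $q$, and the constants $c_m,g_k$ are continuous. Hence the endomorphism algebras of the free modules and bimodules form continuous fields of finite dimensional $C^*$-algebras of constant dimension. Such fields are locally trivial. The $KK^G$ groups in question are Grothendieck groups of finite dimensional graded bimodules, modulo those admitting an odd symmetry which graded commutes with the actions.\eproof

\section{Real vector modules and their Thom algebras}\label{modules}

\begin{defin}\label{vectormodule}
A \emph{real vector module of rank $N$} over $A$, with parameter $q$, is a Hilbert $A$-module $E$ with a unital left action of $A$, together with adjointable bimodule maps $\xi:A\to E\tens_AE$ and $\sigma:E\tens_AE\to E\tens_AE$. We require $\sigma$ to be self-adjoint and invertible, and (\ref{BMW}) to hold with $\sigma$ in place of $R$.
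\end{defin}

The first relation makes $E$ finitely generated projective, and gives it a star operation by $\langle e^*,f\rangle=\xi^*(e\tens f)$. Parameters $q>1$ give nothing new, as we may invert both $q$ and $\sigma$. For the sections of a complexified Euclidean vector bundle we take $q=1$, with $\xi$ the inverse metric and $\sigma$ the flip.

\begin{propos}\label{frame}
Up to isomorphism, there is a 1-1 correspondence between:

\noindent a)\quad Real vector modules of rank $N$ over $A$ with parameter $q$.

\noindent b)\quad Unitary tensor functors $U\mapsto U(E)$ from $\mathrm{Rep}\,G$ to Hilbert $A$-bimodules.

\noindent c)\quad Free actions of $G$ on unital $C^*$-algebras $P$ with fixed point algebra $A$.
\end{propos}
\proof A functor gives a module $E=V(E)$. Conversely, a module gives a star functor on the tangle category. Suppose that a combination $f$ of tangles vanishes in $\mathrm{Rep}\,G$. Then the scalar obtained by closing up $f^*f$ is zero. On $E$ this scalar is $z^*z$, where $z$ is $f\tens1$ applied to nested copies of $\xi$. So $z=0$, and the first relation in (\ref{BMW}) gives $f=0$ on $E$. The functor therefore descends to the tensor powers of $V$, and extends to their summands.

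The correspondence of (b) with (c) is \cite[Theorem 2.3]{Nesh}. Freeness corresponds to the tensor structure maps there being unitary.\eproof

The functor extends to $G$-algebras: we let $Y(E)$ be the cotensor product of $P$ with $Y$. Thus $\C(E)=A$, and the two algebras of Section~\ref{prereq} give explicit quotients of the tensor algebra of $E$.

\begin{defin}\label{thomdef}
Divide the tensor algebra of $E$ by the $-q^{-1}$ eigenspace of $\sigma$ and the relation $\xi=1$. The \emph{sphere algebra} $S(E)$ is the $C^*$-completion of this quotient in its representation on $\bigoplus_mH_m(E)$. The \emph{Thom algebra} is
\[
\Th(E)=\{f\in C([0,1],S(E)): f(0)\in A,\ f(1)=0\}.
\]
The \emph{Clifford algebra} $\Cl(E)$ is the quotient of the tensor algebra by $H_2(E)$ and $\xi=1+[N-1]$, graded with $E$ odd.
\end{defin}

Adjoining a unit to $\Th(E)$ gives the one point compactification. Allowing $f(1)\in A$ gives the associated $S^N$ bundle.

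For $N=1$, Proposition~\ref{frame} shows that $\xi$ is unitary and $\sigma=1$. Then $E$ is a line module with a positive star compatible metric, and $S(E)=A\oplus E$ is the $\Z/2$ extension of \cite[Theorem 12.10]{BB}. After reparametrising the radius by $[0,\infty)$, a pair $(f_0,f_1)$ of even functions in \cite[Section 13]{BB} corresponds to $r\mapsto f_0(r)+rf_1(r)$. The three algebras just described are then those of \cite[Theorem 14.7]{BB}, formed from even functions.

\begin{propos}\label{transfer}
The assignment $Y\mapsto Y(E)$ extends to a functor from $KK^G$ to $KK$.
\end{propos}
\proof We follow the argument for monoidal equivalences in \cite{Voigt}. The cotensor product also applies to equivariant Hilbert modules $\mathcal{E}$ and their invariant operators. We have
\[
\mathcal{K}(\mathcal{E}(E))=\mathcal{K}(\mathcal{E})(E),\qquad
(\mathcal{E}\tens_Y\mathcal{E}')(E)=\mathcal{E}(E)\tens_{Y(E)}\mathcal{E}'(E).
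\]
For $\mathcal{E}=U\tens Y$ these hold because $U\mapsto U(E)$ is a unitary tensor functor. The general case follows by equivariant stabilisation. Hence cycles and homotopies are preserved. Elements of $Y(E)$ and $\mathcal{E}(E)$ are limits of finite sums of elementary tensors, so the connection and positivity conditions which characterise a Kasparov product are preserved too.\eproof

It is therefore enough to compare $\Cl$ and $\Th$ in $KK^G$.

\section{Modules over the quantum sphere}\label{sphere}
In Sections~\ref{sphere}--\ref{dirac} we assume that $N\ge3$ and $q<1$, except when comparing with $q=1$. Put $n=N-1$. A \emph{module} will mean a countably generated equivariant Hilbert $S$-module.

The finitely generated modules form a semisimple category \cite{DCY}, whose simple objects we call \emph{types}. For $q=1$ these are homogeneous vector bundles on the sphere. By Lemma~\ref{rigid} the types are therefore labelled by the Young diagrams for $O(n)$, namely those with at most $n$ boxes in the first two columns. The module $V\tens\tau$ contains $\tau$, and each type obtained by adding or removing a box, exactly once. We call these summands \emph{edges} $\tau\to\tau'$, and fix an isometry for each. Then $\Hom(\tau'',V\tens V\tens\tau)$ has an orthonormal basis of paths $\tau\to\tau'\to\tau''$.

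Every module is a sum $B=\bigoplus B_\tau\tens\tau$, where the $B_\tau$ are Hilbert spaces. An invariant operator is a bounded family $(T_\tau)$. It is compact exactly when each $T_\tau$ is compact and $\|T_\tau\|\to0$.

A \emph{bimodule} is a module with a unital equivariant left action of $S$. This is the same as a morphism $x:V\tens B\to B$ satisfying
\begin{equation}\label{xrel}
x^*=x_2\xi,\qquad xx^*=1,\qquad xx_2R^{-1}=q^{-1}xx_2+\mu\,\xi^*,\qquad \mu=\frac{\eps\nu}{1+\nu},
\end{equation}
where $x_2=1\tens x$. Given the first two equations, the third says that $xx_2$ vanishes on $\Lambda^2$. Bending the first strand of the third equation with $\xi$ gives
\begin{equation}\label{bent}
x_2Rx_2^*=q^{-1}x^*x+\mu.
\end{equation}

The next operator deforms the reflection of $V$ in a point of the sphere. It is unbounded on a general module, so formulae involving it are read one type at a time. On $V\tens V\tens B$ we write $K_1=K_{V\tens B}$ and $K_2=1\tens K_B$. Recall that the content of a box is its column number minus its row number.

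\begin{propos}\label{reflection}
There are invertible self-adjoint operators $K_B$ on $V\tens B$, natural in $B$, with $K_1=RK_2R$ and $K_1K_2\xi=\xi$. On an edge $\tau\to\tau'$ the operator $K$ is a scalar $\kappa(\tau,\tau')$, and
\[
\kappa(\tau,\tau)=-1,\qquad \kappa(\tau',\tau)=\kappa(\tau,\tau')^{-1},\qquad \kappa(\tau,\tau')=\nu Q^{l}
\]
where in the last formula $\tau'$ is $\tau$ with a box of content $l$ added.
\end{propos}
\proof Let $y:V\tens S\to S$ be multiplication, and put $K_S=\nu-(1+\nu)y^*y$. Define $K$ for the modules $V^{\tens k}\tens S$ recursively by $K_1=RK_2R$. The morphisms between these modules are generated by $R,\xi,y$ and their adjoints. Naturality for $R$ and $\xi$ holds because they slide past a crossing strand. For $y$, equation (\ref{bent}) gives
\[
y_2RK_2R=\nu\,y_2R^2-(1+\nu)(q^{-1}y^*y+\mu)\,y_2R .
\]
Substitute $R^2=1+\eps R-\eps q^{1-N}\xi\xi^*$, $\ y_2\xi=y^*$ and $yy_2R=q\,yy_2-\eps(1+\nu)^{-1}\xi^*$. The terms in $y_2R$ and $y^*\xi^*$ cancel, leaving $K_Sy_2$. So $K$ is natural, and extends to all modules.

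The space $\Hom(S,V\tens V\tens S)$ has dimension two. On it $R$ has eigenvalues $q,q^{1-N}$, and $K_2$ has eigenvalues $-1,\nu$. On the path through $S$ we have $K_1=K_2=-1$. Taking determinants in $K_1=RK_2R$ shows that $K_1=\nu^{-1}$ on the other path. Thus $K_1K_2\xi=\xi$ for $B=S$. By the braid relation, the operator $K_1K_2$ for $V\tens B$ is $R_2R_1(1\tens K_1K_2)R_1R_2$. Hence $K_1K_2\xi=\xi$ in general, by (\ref{BMW}) and induction. As $\xi$ has a nonzero component on every path $\tau\to\tau'\to\tau$, we get $\kappa(\tau,\tau')\kappa(\tau',\tau)=1$. In particular $\kappa(\tau,\tau)=\pm1$, and continuity from $q=1$ gives the sign $-1$.

Finally, let $\tau'$ have $k$ boxes. On $\Hom(\tau',V^{\tens k}\tens S)$ all contractions by $\xi^*$ and $y$ vanish. So $K_S=\nu$ there, and the $R_j$ give a representation of the Hecke algebra. This is the irreducible representation of shape $\tau'$, by continuity from $q=1$. The outermost $K$ is $\nu$ times the last Jucys--Murphy element, which has the stated eigenvalues.\eproof

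We shall use the consequence
\begin{equation}\label{RK}
RK_2=K_1R^{-1}=K_1(R-\eps+\eps\,\xi\xi^*).
\end{equation}
If $\tau''\ne\tau$, then $\xi\xi^*$ vanishes on the paths from $\tau$ to $\tau''$. For such a path, with successive edge values $\kappa,\kappa'$, equation (\ref{RK}) shows that $\kappa\neq\kappa'$ and that
\begin{equation}\label{diag}
\mbox{the diagonal entry of $R$ is }\ \frac{\eps\kappa'}{\kappa'-\kappa}.
\end{equation}

\section{A generating function for bimodules}\label{generating}
For a bimodule $B$, the map $x$ has a component $x_{\tau'\tau}:B_\tau\to B_{\tau'}$ on each edge. We call a constant \emph{universal} if it does not depend on $B$. By the first equation in (\ref{xrel}), $x_{\tau\tau'}$ is a universal nonzero multiple of $x_{\tau'\tau}^*$.

\begin{lemma}\label{exchange}
Let $\tau''\ne\tau$, and take a path from $\tau$ to $\tau''$ with edge values $\kappa,\kappa'$.

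\noindent a)\quad If it is the only path and $\kappa'\ne Q\kappa$, the product of the components of $x$ along it is zero.

\noindent b)\quad If there are exactly two paths and $\kappa'\ne Q^{\pm1}\kappa$, the products along them are universal nonzero multiples of each other.
\end{lemma}
\proof On this path space $R$ has eigenvalues among $q,-q^{-1}$. By (\ref{xrel}), the row vector $\psi$ of products satisfies $\psi R=q\psi$. The entry (\ref{diag}) equals $q$ only if $\kappa'=Q\kappa$, and equals $-q^{-1}$ only if $\kappa=Q\kappa'$. This proves (a). In (b) the matrix $R$ is not diagonal, so its $q$-eigenspace is spanned by a vector with both entries nonzero.\eproof

On $B_\tau$ put $M_{\tau'}=x_{\tau\tau'}x_{\tau\tau'}^*$, which is a universal positive multiple of $x_{\tau'\tau}^*x_{\tau'\tau}$. Then $\sum_{\tau'}M_{\tau'}=1$. We collect these operators into the rational function
\begin{equation}\label{Psi}
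\Psi(u)=x(1-uK)^{-1}x^*-\frac{\nu}{1+\nu},\qquad
\Psi_\tau(u)=\sum_{\tau'}\frac{M_{\tau'}}{1-u/\kappa(\tau,\tau')}-\frac{\nu}{1+\nu}.
\end{equation}
Its values at $0$ and $\infty$ are $1/(1+\nu)$ and $-\nu/(1+\nu)$.

\begin{lemma}\label{key}
Let $\tau\to\tau'$ be an edge with value $\kappa$.

\noindent a)\quad On the kernel of $M_{\tau'}$ we have $\Psi_\tau(\kappa^{-1})=0$.

\noindent b)\quad We have
\[
\Psi_{\tau'}(u)\,x_{\tau'\tau}=\frac{(1-u\kappa/Q)(1-u/\kappa)}{(1-u\kappa)(1-u/(Q\kappa))}\ x_{\tau'\tau}\,\Psi_\tau(u).
\]
\end{lemma}
\proof For (a), take the diagonal component of (\ref{bent}) on this edge. On the kernel of $M_{\tau'}$ the right hand side is $\mu$. The left hand side is the sum over $\tau''\ne\tau'$ of $M_{\tau''}$ times the diagonal entry of $R$ on the path $\tau''\to\tau\to\tau'$. By (\ref{diag}) that entry is $\eps/(1-\kappa^{-1}/\kappa(\tau,\tau''))$. Now divide by $\eps$.

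For (b), put $W=(1-uK)^{-1}$, $W'=(1-uK^{-1})^{-1}$, $W_i=(1-uK_i)^{-1}$ and $Z=xWx^*$. From (\ref{RK}),
\[
W_1R=R^{-1}W_2+\eps\,W_1(1-\xi\xi^*)W_2 .
\]
Naturality gives $Wx_2=x_2W_1$. Together with $\xi^*K_2=\xi^*K_1^{-1}$, it also gives $\xi^*W_2x_2^*=xW'$. Using (\ref{bent}) and then (\ref{xrel}),
\begin{align*}
Zx&=q\,xx_2W_1Rx_2^*-q\mu\,xW\\
&=x(1\tens Z)+q\mu\,xW'+q\eps\,xW(1\tens Z)-q\eps\,ZxW'-q\mu\,xW .
\end{align*}
As $\Psi=Z-\mu/\eps$ and $q\eps=Q-1$, this rearranges to
\[
\Psi\,x\,\big(1+(Q-1)W'\big)=x\,\big(1+(Q-1)W\big)(1\tens\Psi).
\]
Its component on the edge is (b).\eproof

\section{Hooks and complementary series}\label{hooks}
For $m\ge1$ and $1\le k\le n-1$, write $[m,k]$ for the hook with first row of length $m$ and first column of length $k$. We also count $[1,0]=S$ and $[1,n]=\det\tens S$ as hooks, and call the types $[1,k]$ for $0\le k\le n$ \emph{columns}. By Proposition~\ref{reflection},
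\[
\kappa([m,k],[m+1,k])=\nu Q^m,\qquad \kappa([m,k],[m,k+1])=\chi_k:=\nu Q^{-k}.
\]
Note that $\nu=\chi_0<\chi_1<\dots<\chi_{n-1}=\nu^{-1}$.

\begin{defin}
A bimodule is \emph{elementary} if all its types are hooks and it is generated by its columns.
\end{defin}

Sums and direct summands of elementary bimodules are elementary. The bimodule $\cH\tens[1,k]$, with $S$ acting on the left of $\cH$, is generated by $H_0\tens[1,k]$. It is elementary by the classical branching rules. Hence so is $\cH\tens\Lambda\tens S$.

Let $B$ be elementary, and put $L=\bigoplus_kB_{[1,k]}$, with projections $p_k$ onto the summands. Let $t$ be the sum of the components of $x$ on the loops at the columns, and $d$ the sum of those on the edges $[1,k]\to[1,k+1]$. Write $a_{m,k}$ for the component on $[m,k]\to[m+1,k]$. We are free to rescale $t$ and $d$ on each column by universal nonzero constants.

\begin{lemma}\label{low}
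After rescaling, $t=t^*$ and there are universal constants $\lambda_k\ne0$ and $\theta_k>0$ such that, on $p_kL$,
\[
d^2=0,\qquad td=\lambda_k\,dt,\qquad t^2+d^*d+\theta_k\,dd^*=1 .
\]
Take either $\eta=\chi_k$ and the kernel of $d^*$ in $p_kL$ (for $k<n$), or $\eta=\chi_{k-1}^{-1}$ and the kernel of $d$ (for $k>0$). On that kernel
\begin{equation}\label{Psilow}
\Psi_{[1,k]}(u)=\frac{(1-u/(\eta Q))\,(1-su+u^2)}{(1+\nu)(1+u)(1-u/\eta)(1-u/(\nu Q))},\qquad s=(\eta+\eta^{-1}+2)\,t^2-2 .
\end{equation}
\end{lemma}
\proof The loop components are universal multiples of their adjoints, so a phase makes them self-adjoint. The first two equations follow from Lemma~\ref{exchange}. In particular the two kernels span $p_kL$ when $0<k<n$.

For such $k$, the function $\Psi$ has poles on either kernel only at $-1,\eta,\nu Q$. It vanishes at $\eta Q$ by Lemma~\ref{key}(a), because the values $\chi_k$ and $\chi_{k-1}^{-1}$ of the two column edges have product $Q^{-1}$. Its values at $0$ and $\infty$ now force the form (\ref{Psilow}), for some operator $s$. For $k=0,n$ we have $\eta=\nu$. There are only two poles, and (\ref{Psilow}) again holds, with the factors at $\nu Q$ cancelling.

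Reading off the coefficients in (\ref{Psi}) at $-1$ and at $\eta$ gives
\[
M_{\rm loop}=C\,\frac{s+2}{\eta+\eta^{-1}+2},\qquad M_{\rm column}=C'\,\frac{\eta+\eta^{-1}-s}{\eta+\eta^{-1}+2},
\]
where $C'>0$ and
\[
C=\frac{(1+\eta)(1+(\eta Q)^{-1})}{(1+\nu)(1+(\nu Q)^{-1})}.
\]
The constant $C$ is unchanged by $\eta\mapsto(\eta Q)^{-1}$, so it is the same for both kernels. Rescale so that $t^2=M_{\rm loop}/C$, and so that $d^*d=M_{\rm column}/C'$ on the kernel of $d^*$. The remaining assertions follow.\eproof

Put $A_{m,k}=a_{m-1,k}\cdots a_{1,k}$, with $A_{1,k}=p_k$. By Lemma~\ref{key}(b), $\Psi_{[m,k]}A_{m,k}=A_{m,k}\Psi_{m,k}$, where
\begin{equation}\label{Psim}
\Psi_{m,k}(u)=\Psi_{[1,k]}(u)\,\frac{(1-\nu u)(1-u/(\nu Q))}{(1-\nu Q^{m-1}u)(1-u/(\nu Q^m))}.
\end{equation}
Let $f_{m,k}$ be the coefficient of $(1-u/(\nu Q^m))^{-1}$ in its partial fraction expansion. This is a universal linear combination of $p_k$, $t^2p_k$, $d^*dp_k$ and $dd^*p_k$. No other edge from $[m,k]$ has value $\nu Q^m$. Hence there are universal $w_{m,k}>0$ with
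\begin{equation}\label{aa}
a_{m,k}^*A_{m+1,k}=w_{m,k}^{-1}\,A_{m,k}\,f_{m,k}.
\end{equation}
Repeated use of Lemma~\ref{exchange}(b) also gives, up to universal nonzero constants,
\begin{equation}\label{move}
x_{[m,k][m,k]}A_{m,k}=A_{m,k}\,t,\quad x_{[m,k+1][m,k]}A_{m,k}=A_{m,k+1}\,d,\quad x_{[m,k-1][m,k]}A_{m,k}=A_{m,k-1}\,d^*,
\end{equation}
whenever the hooks involved exist. That lemma applies because the first edge value is $\nu Q^l$ with $l\ge1$, while the second is either $-1$ or at least $\nu Q^{-1}$.

\begin{lemma}\label{normalise}
The spaces $A_{m,k}p_kL$ are dense in $B_{[m,k]}$. We have $\theta_k=1$, and the signs in $t$ can be chosen so that $\lambda_k=1$. For each $0\le k<n$ there is an elementary bimodule in which the operators $dt^lp_k$, $l\ge0$, are linearly independent.
\end{lemma}
\proof Let $L'\subset L$ be a closed subspace invariant under $t,d,d^*$ and the $p_k$. By (\ref{aa}) and (\ref{move}), the closures of the spaces $A_{m,k}p_kL'$ are preserved by all components of $x$. So they form the bimodule generated by $L'$. Taking $L'=L$ proves the first statement.

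Now take $B=\cH\tens[1,k]$, which is generated by a single vector $\zeta\in p_kL$. Then $L$ is the smallest such subspace $L'$ containing $\zeta$. Lemma~\ref{low} gives $dd^*d=d(1-t^2)$, so the vectors $dt^l\zeta$ span a dense subspace of $p_{k+1}L$. This space is infinite dimensional, since $[1,k+1]$ occurs in $H_m\tens[1,k]$ for every $m\ge1$. Hence the $dt^lp_k$ are independent.

Apply the last equation of Lemma~\ref{low} on $p_{k+1}L$ to the range of $d$. This gives $\lambda_k^2\,dt^2+\theta_{k+1}\,d(1-t^2)=d$ on $p_kL$. By independence, $\theta_{k+1}=\lambda_k^2=1$. We now choose the signs of $t$ successively on the columns.\eproof

Thus $L$ is a representation of the universal $C^*$-algebra $\fB$ generated by orthogonal projections $p_0,\dots,p_n$ with sum $1$, a central self-adjoint element $t$, and an element $d=\sum_k p_{k+1}dp_k$, with
\[
d^2=0,\qquad t^2+d^*d+dd^*=1 .
\]
This algebra has characters $\phi_k^\pm$, given by $p_k=1$, $t=\pm1$, $d=0$. For $0\le k<n$ it has two dimensional representations $\pi_k^\theta$ supported on $p_k+p_{k+1}$, with $t=\cos\theta$ and $d$ equal to $\sin\theta$ times a matrix unit. These join $\phi_k^+\oplus\phi_{k+1}^+$ to $\phi_k^-\oplus\phi_{k+1}^-$, and there is an exact sequence
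\begin{equation}\label{Bext}
0\to\bigoplus_{k=0}^{n-1}M_2(C_0(-1,1))\to\fB\to\C^{2n+2}\to0 .
\end{equation}
The corners $p_k\fB p_k$ are commutative. The point of the next result is that \emph{every} representation of $\fB$ comes from a bimodule, all the way to $t=\pm1$.

\begin{propos}\label{universal}
There are elements $x_e\in p_{k'}\fB p_k$, one for each edge $e:[m,k]\to[m',k']$ between hooks, with the following properties.

\noindent a)\quad They satisfy the component equations of (\ref{xrel}). So each representation $L$ of $\fB$ gives a bimodule $B(L)=\bigoplus_{m,k}p_kL\tens[m,k]$.

\noindent b)\quad Every elementary bimodule is isomorphic to some $B(L)$.

\noindent c)\quad On the edges between columns they are nonzero multiples of $tp_k$, $dp_k$ and $d^*p_k$.

\noindent d)\quad The elements for the edges $[m,k]\to[m+1,k]$ are invertible in $p_k\fB p_k$, and converge to $(\nu/(1+\nu))^{1/2}p_k$ as $m\to\infty$. Those for the reverse edges are bounded multiples of their adjoints. All the others tend to $0$.
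\end{propos}
\proof For $1\le k\le n-1$, regard $\Psi_{m,k}$ and $f_{m,k}$ as having values in $p_k\fB p_k$. In the representations $\pi_k^\theta$ and $\pi_{k-1}^\theta$, equations (\ref{Psilow}) and (\ref{Psim}) give
\[
f_{m,k}=\frac{(1-\nu u)(1-u/(\eta Q))(1-su+u^2)}{(1+\nu)(1+u)(1-u/\eta)(1-\nu Q^{m-1}u)}\quad\mbox{at } u=\nu Q^m .
\]
Here $\nu Q^{-1}\le\eta\le\nu^{-1}$, and $-2\le s\le\eta+\eta^{-1}\le\nu+\nu^{-1}<u+u^{-1}$. Every factor is strictly positive, so $f_{m,k}$ is positive and invertible. Put $h_{m,k}=\prod_{l<m}(f_{l,k}/w_{l,k})^{1/2}$.

In an elementary bimodule, (\ref{aa}) gives $A_{m,k}^*A_{m,k}=h_{m,k}^2$. By Lemma~\ref{normalise}, $A_{m,k}h_{m,k}^{-1}$ is then a unitary from $p_kL$ to $B_{[m,k]}$. Under these unitaries $a_{m,k}$ becomes $(f_{m,k}/w_{m,k})^{1/2}$. By (\ref{move}), the loop and the edge $[m,k]\to[m,k+1]$ give universal multiples of $tp_k$ and $h_{m,k+1}dh_{m,k}^{-1}$. The reverse edges give universal multiples of the adjoints. We take these expressions as the definition of the $x_e$, which proves (c), and also (b) once (a) is known.

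Each component equation of (\ref{xrel}) says that a certain element of $\fB$ vanishes. Its image under $\pi_k^\theta$ is a real analytic periodic function of $\theta$, because the $f_{m,k}$ are strictly positive there. The element vanishes in the bimodule of Lemma~\ref{normalise}, where $t$ has infinite spectrum on the closure of $d^*p_{k+1}L$. Hence the function has infinitely many zeros in $[0,\pi]$, and vanishes identically. The $\pi_k^\theta$ separate the points of $\fB$, which proves (a).

The same argument shows that (\ref{Psi}), formed from the $x_e$, equals $\Psi_{m,k}$ in $\fB$. On the type $[m,k]$ we therefore have $M_{[m+1,k]}=f_{m,k}$, which tends to $p_k/(1+\nu)$. Likewise $M_{[m-1,k]}=f_{m-1,k}/w_{m-1,k}$ is the coefficient of $(1-\nu Q^{m-1}u)^{-1}$ in $\Psi_{m,k}$. By (\ref{Psilow}) and (\ref{Psim}) this tends to $\nu p_k/(1+\nu)$. Both limits are in norm, and they add up to $p_k$. The remaining $M_{\tau'}$ are positive and the total is $p_k$, so they tend to $0$. This proves (d).\eproof

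\section{Kasparov cycles on elementary bimodules}\label{cycles}
There are two commuting natural involutions of the objects of $KK^G$. The first, $\vartheta$, is the action of the central element $-1$ of $G$, which is the antipodal map on $S$. The second is tensoring with $\det$, which makes sense because $\det$ is central in $C(G)$. So the group ring $\cR=\Z[\vartheta,\det]$ of $(\Z/2)^2$ acts on all $KK^G$ groups, and the product is $\cR$-bilinear.

The bimodules $B(\phi_0^\pm)$ have underlying module $S$, with $x=\pm y$ in some order. They therefore represent $1$ and $\vartheta$. Similarly the $B(\phi_n^\pm)$ represent $\det$ and $\vartheta\det$.

\begin{propos}\label{scalar}
Any class in $KK^G(S,S)$ represented by a cycle on a graded elementary bimodule lies in $\cR\,1_S$. Moreover $(1-\vartheta)(1\pm\det)\,1_S=0$ for one choice of sign.
\end{propos}
\proof By Proposition~\ref{universal}(a), the $x_e$ define an action $\varphi$ of $S$ on the Hilbert $\fB\tens S$-module $\bigoplus_{m,k}p_k\fB\tens[m,k]$. Applying the endomorphism $t\mapsto1$, $d\mapsto0$, $p_k\mapsto p_k$ of $\fB$ to the $x_e$ gives a second action $\varphi_0$. By Proposition~\ref{universal}(d) the two actions agree modulo compact operators. Hence the pair defines a class $\omega\in KK^G(S,\fB\tens S)$.

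Put $\omega_k=\omega\cdot\phi_k^-$. We have $\omega\cdot\phi_k^+=0$, and the path $\pi_k^\theta$ shows that $\omega_k+\omega_{k+1}=0$. As $\omega_0=\pm(1-\vartheta)$ and $\omega_n=\pm(1-\vartheta)\det$, the last assertion follows. By (\ref{Bext}) the characters generate $K^0(\fB)$, since the ideal has no even $K$-homology. Therefore
\begin{equation}\label{omega}
\omega\cdot K^0(\fB)\subset\cR\,1_S .
\end{equation}

Now let $(B(L),F)$ be a cycle with $F$ self-adjoint, and write $F_{m,k}$ for its components on $p_kL$. For each edge, the commutator of $F$ with $x_e$ is compact, and these commutators tend to zero in norm. By Proposition~\ref{universal}(c), $\bigoplus_kF_{1,k}$ defines a class $z\in K^0(\fB)$. By Proposition~\ref{universal}(d) and induction on $m$,
\[
F_{m,k}-F_{1,k}\ \mbox{ is compact},\qquad \|F_{m+1,k}-F_{m,k}\|\to0\qquad(1\le k\le n-1).
\]
Also $\|F_{m,k}^2-1\|\to0$. Replacing $F_{m,k}$ by the sign of $F_{\max(m,m_0),k}$, for large $m_0$, is a compact perturbation. So we may assume that $F_{m,k}=F_k(m)$, where $F_k(\cdot)$ is a continuous path of odd symmetries on $[1,\infty)$. We can take it to be constant modulo compact operators, with oscillation on unit intervals tending to zero.

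For $0\le\lambda\le1$ put $F_{m,k}^\lambda=F_k(1+\lambda(m-1))$, leaving $F_{1,0}$ and $F_{1,n}$ fixed. Then $\|F^\lambda_{m+1,k}-F^\lambda_{m,k}\|\to0$ uniformly in $\lambda$. For small $\lambda$ this follows from uniform continuity, and otherwise from the decay of the oscillation. By Proposition~\ref{universal}(d), the commutators of $F^\lambda$ with the $x_e$ also tend to zero uniformly, and each is compact and norm continuous in $\lambda$. This is a homotopy, so we may assume that $F_{m,k}$ is independent of $m$.

Now $F$ is also a cycle for the action $\varphi_0$. That cycle is degenerate on the summands with $1\le k\le n-1$. On the other two summands it is an integer multiple of $B(\phi_0^+)$ or $B(\phi_n^+)$, so its class lies in $\cR\,1_S$. Finally consider $F\oplus(-F)$ on $B(L)\oplus B(L)^{\rm op}$, with the action $\varphi\oplus\varphi_0$. It is a connection for $z$, and anticommutes with the flip, which is the operator of $\omega$. Hence $[\varphi,F]-[\varphi_0,F]=\omega\cdot z$, and (\ref{omega}) finishes the proof.\eproof

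\section{The Dirac and Bott elements}\label{dirac}
Define an operator $c$ on $\cH\tens\Cl$ by inserting $\xi$ between the two factors, and multiplying one copy of $V$ into each. It is odd and self-adjoint, and commutes with the left action of $S$. In $c^2$ the sphere kills $\Lambda^2$ and the Clifford algebra kills $H_2$, so our normalisations give $c^2=1$.

The same construction gives an odd symmetry on $\Lambda\tens S$. Multiplying it by $i$ times the grading gives an odd symmetry $\hat c$ which graded commutes with the left action of $\Cl$. The \emph{Bott element}, which makes sense for all $N$ and $q$, is
\[
\beta=[\Lambda\tens\Th,\ r\hat c\,]\in KK^G(\Cl,\Th).
\]

On $\cH\tens\Lambda$ write $c=X+Y+X^*+Y^*$, where $X$ and $Y$ map $H_m\tens\Lambda^k$ to $H_{m+1}\tens\Lambda^{k+1}$ and $H_{m-1}\tens\Lambda^{k+1}$ respectively. Comparing bidegrees in $c^2=1$ shows that $X^2=Y^2=0$, and that $X$ anticommutes with $Y$ and $Y^*$. Thus
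\[
D_1=i(X-X^*),\qquad D_2=i(Y-Y^*)
\]
anticommute with each other and with $c$, and $D_1^2+D_2^2=1$. Put $D=D_1-D_2$ and $D'=D_1+D_2$, which are odd symmetries.

The operator $D'$ is made from the parts of $c$ which raise and lower $k$, so it commutes with $S$. The operator $D$ is made from the parts which raise and lower $m$, so it is also an operator on the Hilbert $\Cl$-module $\cH\tens\Cl$. The following estimate is of the kind studied in \cite{BGN}.

\begin{lemma}\label{compact}
The operator $D$ commutes with $S$ modulo compact operators. Hence so do $D_1$ and $D_2$.
\end{lemma}
\proof Left and right multiplication on $\cH$ commute. So it is enough to show that the raising part of left multiplication commutes, modulo compact operators, with the lowering part of right multiplication. Viewed as maps $V\tens H_m\to H_m\tens V$, their two products are $c_m^2$ times the projection onto $H_{m+1}$, and $c_{m-1}^2$ times the projection onto $H_m\tens V$. The ratio in (\ref{cm}) tends to $\nu^{-1}>1$, so $c_m^2\to\nu/(1+\nu)$.

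It remains to compare the projections. Let $\zeta'\in V\tens H_m$, and let $\zeta\in H_m\tens V$ be orthogonal to $H_{m+1}$. Put $J=R_1^{-1}\cdots R_m^{-1}$. The double braiding $(J^*J)^{-1}$ has eigenvalues $Q^{-1}$ and $Q^{2-N-m}$ on the complement of $H_{m+1}$ in $H_m\tens V$, so $\|J\zeta\|\le q\|\zeta\|$. As $R_2,\dots,R_m$ act on $\zeta'$ by $q$,
\[
|\langle\zeta',\zeta\rangle|=q^{m-1}|\langle\zeta',R_1J\zeta\rangle|\le q^m\|R\|\,\|\zeta'\|\,\|\zeta\| .
\]
So the two projections differ on $V\tens H_m$ by $O(q^m)$.\eproof

\begin{lemma}\label{gap}
The operators $D_1$ and $D_2$ on $\cH\tens\Lambda$ are Fredholm. The even parts of their kernels are the representations $\det$ and $\C$ respectively.
\end{lemma}
\proof On $H_m\tens\Lambda^k$ with $m,k\ge1$, the operator $X^*$ is a nonzero multiple of the contraction $\xi^*$ in the middle position. Let $\zeta$ be a unit vector in its kernel. Let $\Pi_H$ project the first $m+1$ factors onto $H_{m+1}$, and $\Pi_\Lambda$ project the last $k+1$ onto $\Lambda^{k+1}$. In the recursion formulae for these projections \cite{HS2}, the terms containing $\xi\xi^*$ vanish on $\zeta$. What remains is the Hecke algebra formula:
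\[
[m+1]\,\|\Pi_H\zeta\|^2=q^{-m}+[m]\langle\zeta,R_m\zeta\rangle,\qquad
[k+1]\,\|\Pi_\Lambda\zeta\|^2=q^{k}-[k]\langle\zeta,R_m\zeta\rangle .
\]
Therefore
\[
\frac{[m+1]}{[m]}\|\Pi_H\zeta\|^2+\frac{[k+1]}{[k]}\|\Pi_\Lambda\zeta\|^2\ \ge\ \frac{q^k}{[k]}.
\]
Now $Y^*=c_mg_{k-1}\Pi_H$ and $Y=c_{m-1}g_k\Pi_\Lambda$, where $\Pi_\Lambda=0$ if $k=N$, and the $c_m$ are bounded below. So $D_2^2=Y^*Y+YY^*$ is bounded below on these vectors, uniformly in $m$ and $k$. If exactly one of $m,k$ is zero, then $Y$ or $Y^*$ is such a constant times an isometry, and the same conclusion holds.

Thus there is $0<\gamma<1$ with $D_2^2\ge\gamma$ on the complement of $1\tens1$ in $\ker X^*$. The spectral subspace of $D_2^2$ for $[0,\gamma)$ is preserved by $X$ and $X^*$, and $X^*X+XX^*=1-D_2^2$ is invertible on it. It is therefore spanned by its intersection with $\ker X^*$ and the image of that under $X$. So it is spanned by $1\tens1$ and $X(1\tens1)$, and it is the kernel of $D_2$.

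Right multiplication by a unitary in $\Lambda^N=\det$ maps $\Lambda^k$ to $\Lambda^{N-k}$ and commutes with $c$. It conjugates $X$ to $Y^*$, and so gives the result for $D_1$.\eproof

Let the generator of $\C_1$ act by $c$. By Lemma~\ref{compact} we have a class
\[
\delta=[\cH\tens\Cl,\ D]\in KK^G(S\tens\C_1,\Cl)=KK^G(\Sigma S,\Cl).
\]
For $q=1$, the operator $icD$ is $\pm1$ on the inner and outer spherical monogenics. It is then the phase of the Dirac operator of the sphere. From now on we write $\iota=(-1)^N\det\in\cR$.

\begin{propos}\label{left}
\ a)\quad There are $\alpha\in KK^G(\Th,\Cl)$ and a unit $u_0\in\cR$ with $\beta\cdot\alpha=1$ and $\partial\cdot\alpha=u_0\delta$.

\noindent b)\quad If $v\in\cR$ and $v\delta=0$, then $v\in(\vartheta-\iota)\cR$.

\noindent c)\quad Every element of $KK^G(\C,\Th)$ has the form $z\cdot\beta$.
\end{propos}
\proof a) Let $f\in\Th$ act on $C_0(0,1)\tens\cH\tens\Cl$ by $f(r)$. Its commutator with $D$ vanishes at $r=0$ and $r=1$. So $D$ and $c$ define a class
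\[
\alpha_0\in KK^G(\Th\tens\C_1,\Sigma\Cl)=KK^G(\Th,\Cl),
\]
and $\partial\cdot\alpha_0=\pm\delta$. By the standard product formula \cite[18.10.1]{Black}, $\beta\cdot\alpha_0$ is represented by
\[
r\hat c+(1-r^2)^{1/2}D\quad\mbox{on}\quad C_0(0,1)\tens\Lambda\tens\cH\tens\Cl .
\]
Decompose the graded $\Cl$-bimodule $\Lambda\tens\cH\tens\Cl$ into isotypic components, grouping each simple object with its parity shift. These components are finite dimensional, and are preserved by $\hat c$, $D$ and $c$. The class is the sum of their spectral flows. Each of these is determined by symmetries depending continuously on $q\in(0,1]$. By Lemma~\ref{rigid}, $\beta\cdot\alpha_0$ is independent of $q$.

For $q=1$, Kasparov's theorem \cite[\S5]{Kas} says that $\beta$ is invertible, with inverse the class of the Euclidean Dirac operator. Away from the origin that class restricts to the Dirac class of the sphere. So it agrees with $\alpha_0$ on $\Sigma S$, up to a unit of $\cR$ which accounts for sign conventions. By the Puppe sequence there is $z\in KK^G(\C,\Cl)$ such that $\beta\cdot\alpha_0-(\beta\cdot\ev)\cdot z$ is this unit. The equation involves only $\C$ and $\Cl$, so it holds for all $q$ by Lemma~\ref{rigid}. Take $\alpha$ to be $\alpha_0-\ev\cdot z$ divided by the unit.

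b) If $v\delta=0$, then $v\alpha=\ev\cdot z$ for some $z$, so $v1_{\Cl}=(\beta\cdot\ev)\cdot z$. By Lemma~\ref{rigid} we may examine this equation at $q=1$. There $\vartheta=\iota$ on $\Cl$, by multiplication with the volume element. Restrict to $O(N-1)$. This fixes a ray, so $\ev$ becomes null-homotopic. Also $1$ and $\det$ remain independent in $KK^{O(N-1)}(\Cl,\Cl)=R(O(N-1))$. Hence $v$ vanishes on substituting $\vartheta=\iota$.

c) By semisimplicity $K_1^G(S)=0$. So $\ev$ identifies $KK^G(\C,\Th)$ with the kernel of $R(G)\to K_0^G(S)$. This kernel, and the image of $KK^G(\C,\Cl)$ under $\beta\cdot\ev$, are independent of $q$ by Lemma~\ref{rigid}. They coincide for $q=1$ by Kasparov's theorem.\eproof

We can now apply Section~\ref{cycles}.

\begin{propos}\label{right}
\ a)\quad There is $u\in\cR$ with $\delta\cdot\beta=u\,\partial$.

\noindent b)\quad There is $v\in\cR$ with $v\,\partial=0$ which becomes $\pm1\pm\det$ on substituting $\vartheta=1$.
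\end{propos}
\proof a) The product is represented by $(1-r^2)^{1/2}D+r\hat c$ on $\cH\tens\Lambda\tens\Th$. Indeed this is a connection for $r\hat c$, and its anticommutator with $D$ is positive. At $r=0$ the operator is $D$.

Consider the path $D_1+\lambda D_2$ for $-1\le\lambda\le1$, which runs from $D$ to $D'$. It anticommutes with $c$, and commutes with $S$ modulo compact operators. Its square is at least $D_1^2$, so by Lemma~\ref{gap} we can normalise it to have square $1$ modulo compact operators, keeping the endpoints fixed. Inserting this path at $r=0$ is a homotopy of cycles.

The new cycle is degenerate at $r=0$, because $D'$ is a symmetry commuting with $S$. It is therefore the image under $\partial$ of a class in $KK^G(S\tens\C_1,\Sigma S)$, carried by $C_0(0,1)\tens\cH\tens\Lambda\tens S$. Take the product with the Dirac class of $(0,1)$ and remove the resulting matrix algebra. This represents the corresponding class in $KK^G(S,S)$ on a summand of a multiple of $\cH\tens\Lambda\tens S$. Now use Proposition~\ref{scalar}.

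b) Grade $\cH\tens\Lambda^{\rm even}$ by the symmetry $icD'$, which commutes with $S$. The self-adjoint operator $iD_1D_2$ anticommutes with this grading. By Lemmas~\ref{compact} and~\ref{gap} its phase defines a class $z\in KK^G(S,\C)$, with index $j\cdot z=\pm1\pm\det$.

The class $z\cdot j$ is carried by an elementary bimodule, so it equals $v1_S$ for some $v\in\cR$. Since $\Sigma j\cdot\partial=0$, we have $v\,\partial=0$. Finally $vj=j\cdot z\cdot j=(\pm1\pm\det)j$. Here $\vartheta j=j$, while $j$ and $\det j$ are independent in $K_0^G(S)$, which gives the last assertion.\eproof

\section{Bott periodicity and the Thom isomorphism}\label{periodicity}

\begin{theorem}\label{bott}
For all $N\ge1$ and $0<q\le1$, the Bott element $\beta\in KK^{O_q(N)}(\Cl,\Th)$ is invertible.
\end{theorem}
\proof If $q=1$ or $N\le2$, then $G$ is the ordinary orthogonal group and $S$ and $\Cl$ are undeformed, so this is Kasparov's theorem. Assume that $N\ge3$ and $q<1$, and take $\alpha$ from Proposition~\ref{left}.

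Let $I\subset\cR$ be the annihilator of $\partial$. We first show that $I=(\vartheta-\iota)\cR$. As $\partial\cdot\alpha=u_0\delta$, Proposition~\ref{left}(b) gives $I\subset(\vartheta-\iota)\cR$. By Proposition~\ref{scalar}, $I$ contains one of $(1-\vartheta)(1\pm\iota)$. The sign must be plus, since the other element does not vanish at $\vartheta=\iota$. Thus
\[
(\vartheta-\iota)(1+\iota)=(\vartheta-1)(1+\iota)\in I .
\]
The element $v\in I$ of Proposition~\ref{right}(b) can be written as $(\vartheta-\iota)(k+l\iota)$ with $k,l\in\Z$. Substituting $\vartheta=1$ gives $(k-l)(1-\iota)$, so $k-l=\pm1$. But $v\equiv(k-l)(\vartheta-\iota)$ modulo $(\vartheta-\iota)(1+\iota)$. Hence $\vartheta-\iota\in I$, as claimed.

By Proposition~\ref{right}(a), we have $\partial\cdot\alpha\cdot\beta=u\,\partial$ for some $u\in\cR$. Multiply on the right by $\alpha$ and use $\beta\cdot\alpha=1$. This gives $(1-u)\delta=0$, so $1-u\in(\vartheta-\iota)\cR=I$. Therefore $\partial\cdot\alpha\cdot\beta=\partial$.

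The idempotent $e=1-\alpha\cdot\beta$ now satisfies $\partial\cdot e=0$ and $\beta\cdot e=0$. By the Puppe sequence and Proposition~\ref{left}(c), $e=\ev\cdot z\cdot\beta$ for some $z\in KK^G(\C,\Cl)$. Then $e=e\cdot e=\ev\cdot z\cdot\beta\cdot e=0$.\eproof

\begin{theorem}\label{thom}
Let $E$ be a real vector module, of any rank and with any parameter $q>0$, over a separable unital $C^*$-algebra $A$. Then the Bott element
\[
\beta(E)\in KK(\Cl(E),\Th(E))
\]
is a $KK$-equivalence. In particular, writing $K_j=KK_j(\C,-)$ for graded algebras also, we have $K_j(\Th(E))\cong K_j(\Cl(E))$, and there is an exact Gysin sequence
\[
\cdots\to K_j(\Cl(E))\to K_j(A)\to K_j(S(E))\to K_{j-1}(\Cl(E))\to\cdots .
\]
\end{theorem}
\proof Apply Proposition~\ref{transfer} to Theorem~\ref{bott}. The sequence is the Puppe sequence of $A\to S(E)$, whose mapping cone is $\Th(E)$.\eproof

\begin{cor}\label{spin}
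Suppose that $E$ is associated to a free action of $\mathrm{Spin}_q(N)$, or of $U_q(N/2)$ with $N$ even, with fixed point algebra $A$. Then $\Th(E)$ is $KK$-equivalent to $C_0(\mathbb{R}^N)\tens A$, and $K_j(\Th(E))\cong K_{j+N}(A)$.
\end{cor}
\proof For these quantum groups $\Cl$ is $\End(\mathbb{S})$ or $\End(\mathbb{S})\tens\C_1$, for a graded representation $\mathbb{S}$. In the unitary case $\mathbb{S}$ can be taken to be the quantum exterior algebra of the defining representation. The associated module gives a graded Morita equivalence from $\Cl(E)$ to $A$ or $A\tens\C_1$.\eproof

\section{Examples}\label{examples}

\begin{example}\rm
For a real line module $L$ as in \cite{BB}, the Thom algebra is $KK$-equivalent to $A\oplus L$, with $L$ in odd degree. For a complex line module $L$ with a positive metric, the $\Z$-graded algebra of \cite{BB} completes to a free circle action. This is the case $N=2$ of Corollary~\ref{spin}, with $E=L\oplus\overline{L}$. The sphere algebra is that completion, and we recover the $K$-theory Gysin sequence of \cite{AKL}.
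\end{example}

\begin{example}\rm
A quantum subgroup acts freely on the function algebra of a compact quantum group. The inclusion $\mathrm{Spin}_q(N)\subset\mathrm{Spin}_q(N+2)$ therefore gives a rank $N$ module over a quantum Stiefel manifold. Likewise $U_q(l)\subset SU_q(l+1)$ gives a rank $2l$ module over quantum projective space. For $q\ne1$ the braidings of these modules are not involutive, and Corollary~\ref{spin} applies to both.
\end{example}

\begin{example}\rm
The symmetrisation cannot be omitted. Take $A=\C$ and $E=\C^2$, and impose only the relation $\xi=1$. The resulting universal $C^*$-algebra is the noncommutative circle of \cite{NN}, generated by $z$ with $z^*z+zz^*=2$. Here $z^2$ is central. The irreducible representations are the characters with $|z|=1$, together with
\[
z\mapsto\begin{pmatrix}0&s\\ w/s&0\end{pmatrix},\qquad s^2=1+(1-|w|^2)^{1/2},\qquad |w|<1 .
\]
So the algebra is an extension of $C(S^1)$ by $M_2(C_0(\mathbb{R}^2))$. The determinant of this matrix is $-w$, so the index map is an isomorphism. Hence the inclusion of $\C$ is an isomorphism in $K$-theory, and its cone has zero $K$-theory. The Clifford algebra of $\C^2$, on the other hand, has $K_0=\Z$.
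\end{example}

Theorem~\ref{thom} covers the self-adjoint braidings of Definition~\ref{vectormodule}. We have not treated unitary braidings with $q$ a root of unity, or symmetrisations which do not satisfy (\ref{BMW}).

\end{document}
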